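\documentclass[twocolumn,prl,aps]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Attractor dynamics at an exceptional point of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sweep through an exceptional point can erase the memory of the initial state. We prove this for nonreciprocal chains of any length $N$ with arbitrary positive couplings, and we locate the attractor. Every pure or mixed state converges to one orbit, with no adiabatic assumption, and a single control can place this orbit exactly on the coalescing state. For almost all couplings, a slow passage sends the whole population to one pair of modes, or to the zero mode, whichever has its center of mass nearest to the coalescing state. The binomial distribution known from spin models is therefore not generic. We solve the linear passage in closed form for all chains with $N\leq 5$, and show that mirror symmetry enforces the binomial law if and only if $N\leq 5$.
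\end{abstract}

\maketitle

At an exceptional point (EP) of order $N$, a non-Hermitian Hamiltonian has $N$ eigenstates merged into one. A system held at such a point approaches the coalescing state as a power of time \cite{Zhang,Pal}. Li, Wang, Jin, and Song proposed to reach this state by a time-dependent passage \cite{Li}. They found exact Hermite-function orbits of a two-level system, argued that these attract all pure and mixed states, and observed similar behavior numerically for two further sweeps.

Much has since been learned about slow sweeps. Away from degeneracies, the most amplified eigenstate dominates \cite{Wang,Kumar}. A passage through a second-order EP into a real spectrum populates the two levels equally \cite{Longstaff,Shen}. For an EP of order $N$, Melanathuru, Malzard, and Graefe obtained the binomial populations $2^{1-N}\binom{N-1}{j-1}$ \cite{MMG}. Their solution, like its recent extension to general drives \cite{Meng}, concerns Hamiltonians linear in spin operators, which have equally spaced levels and reduce to a two-level problem. They asked what happens when the EP unfolds differently.

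In this Letter we treat chains with arbitrary couplings, for which no such reduction is available. We show that (i) the attractor exists for every $N$ and every sweep that starts infinitely deep in the broken phase; (ii) it can be steered exactly onto the coalescing state; (iii) after a slow passage its position is decided by the centers of mass of the eigenmodes; and (iv) the binomial law extends to all mirror-symmetric chains precisely when $N\leq5$. Results (i) and (ii) prove and extend the proposal of Ref.~\cite{Li}. Results (iii) and (iv) answer the question of Ref.~\cite{MMG} for the slow exit from the broken phase, for the square-root unfoldings that chains realize.

\textit{Time-dependent $N$-level system.} We consider $i\dot\psi=H\psi$ on a Hatano--Nelson chain \cite{HN},
\begin{equation}
H(t)=J+f(t)J^{\dag},\quad J=\sum_{k=1}^{N-1}g_k|k\rangle\langle k+1|,
\label{H}
\end{equation}
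with constants $g_k>0$ and a real, piecewise continuous control $f$. A density matrix evolves as $\mathcal U\rho\,\mathcal U^{\dag}/\mathrm{tr}(\mathcal U\rho\,\mathcal U^{\dag})$, where $\mathcal U$ is the propagator. The solvable model of Ref.~\cite{Li} has $N=2$, $g_1=1$, and $f=2n+1-t^2$.

At $f=1$ the Hamiltonian is the Hermitian Jacobi matrix $H_0=J+J^\dag$. Its eigenvalues $u_1>\dots>u_N$ are simple, and its real orthonormal eigenvectors $v_j$ have nonzero end components $v_{j,1}$ and $v_{j,N}$. With the position operator $K=\mathrm{diag}(1,\dots,N)$, the center of mass of mode $j$ is
\begin{equation}
X_j=\langle v_j|K|v_j\rangle .
\end{equation}
Since $(-1)^K$ anticommutes with $H_0$, the modes form pairs $\pm u_j$ with equal $X_j$. For odd $N$ we count the zero mode as a pair by itself.

From $r^{-K}Jr^K=rJ$, the spectrum of $H$ is $u_j\sqrt f$. It is real for $f>0$ and imaginary in the broken phase $f<0$. At $f=0$ there is an EP of order $N$ with coalescing state $|1\rangle$.

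We use two frames. The substitution $\psi=i^Kx$ gives the real equation
\begin{equation}
\dot x=(J-fJ^\dag)x,
\label{real}
\end{equation}
whose propagator we call $V(t,t_0)$. The imaginary gauge transformation $\psi=f^{K/2}\phi$ \cite{HN,Longhi}, with $dz=\sqrt f\,dt$, gives
\begin{equation}
\frac{d\phi}{dz}=(-iH_0-\eta K)\phi,\quad \eta=\frac12\frac{d\ln f}{dz}.
\label{phi}
\end{equation}

The known solvable case is the spin chain $g_k=\sqrt{k(N-k)}$ \cite{MMG,Meng}. There, any solution of $\ddot\xi+f\xi=0$ yields the solution
\begin{equation}
x_k=\binom{N-1}{k-1}^{1/2}\xi^{N-k}\dot\xi^{\,k-1}.
\label{spin}
\end{equation}

\textit{Fixed point of evolution.} Suppose that $q=-f\geq0$ for $t\leq t_*$, and that
\begin{equation}
S=\int_{t_0}^{t_*}\sqrt q\,dt\to\infty\quad(t_0\to-\infty).
\label{S}
\end{equation}
We show the following.

(i) \emph{Up to a factor, Eq.~(\ref{real}) has exactly one solution $x^{\rm A}$ whose components are positive at all early times. If $f\to-\infty$ as $t\to-\infty$, every fixed pure or mixed state prepared at $t_0$ converges to the orbit $i^Kx^{\rm A}(t)$ as $t_0\to-\infty$. For all sufficiently early $t_0$, its infidelity at $t_*$ is at most $Ce^{-2cS}$, where $C,c>0$ depend only on the $g_k$.}

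We call $x^{\rm A}$ the attractor. The first step uses Hilbert's projective distance $d(x,y)=\ln\max_{i,k}(x_iy_k/x_ky_i)$, a standard tool for positive systems \cite{Benaim,Sontag}. By Birkhoff's theorem \cite{Birkhoff}, a matrix with entries in $[m,M]$, $m>0$, maps the nonzero nonnegative vectors into a set of diameter at most $D=2\ln(M/m)$, and contracts $d$ by the factor $\tanh(D/4)$.

Going backward from $t_*$, cut the time axis into intervals $I$ with $|I|\int_Iq\,dt=1$. The Cauchy--Schwarz inequality gives $\int_I\sqrt q\,dt\leq1$, so $[t_0,t_*]$ contains at least $S-1$ whole intervals. On one of them set $t=|I|\tau$ and $x=|I|^{-K}\tilde x$, which leaves $d$ unchanged. The generator becomes $J+\tilde qJ^\dag$ on a unit interval, with $\int\tilde q\,d\tau=1$.

All terms of its Dyson series are nonnegative. The propagator therefore dominates both $e^J$ and $e^{J^\dag}$ entrywise, and its entries are at most $e^{2\|J\|}$. Hence the same $m$ and $M$ serve for all intervals.

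The images of the nonnegative orthant under $V(t_*,t_0)$ are thus nested cones of diameter $O(e^{-cS})$. They shrink to one ray. The solution through this ray is positive at all earlier times, and any solution that is positive at all early times lies in all the cones. This proves existence and uniqueness.

Normalize $x^{\rm A}(t_*)$ to have unit sum, and let $l_k>0$ be the column sums of $V(t_*,t_0)$. For any complex initial vector $y$,
\begin{equation}
Vy=\Big(\sum_kl_ky_k\Big)x^{\rm A}(t_*)+O\Big(e^{-cS}\sum_kl_k|y_k|\Big).
\label{rank1}
\end{equation}
It remains to exclude cancellation in the first sum. Let a prime denote $-d/dt_0$, and put $g_0=g_N=0$. Then $l_k'=g_{k-1}l_{k-1}+qg_kl_{k+1}$, so the ratios $r_k=l_k/l_{k+1}$ obey
\begin{equation}
r_k'\geq q\Big(g_k-g_{k+1}\frac{r_k}{r_{k+1}}\Big)-g_kr_k^2,
\label{ric}
\end{equation}
where the $g_{k+1}$ term is absent for $k=N-1$.

Let $q\to\infty$, and suppose that $k=N-1$ or $r_{k+1}\to\infty$. For any $L$, Eq.~(\ref{ric}) eventually gives $r_k'\geq1$ whenever $r_k\leq L$. Thus $r_k\to\infty$, and by downward induction this holds for all $k$. Both sums in Eq.~(\ref{rank1}) are then dominated by the first nonzero $y_k$, so the angle between $Vy$ and $x^{\rm A}$ is $O(e^{-cS})$.

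An evolved mixed state is a convex combination of at most $N$ evolved pure states and obeys the same infidelity bound. Convergence at any other time follows by applying $V(t,t_*)$. This proves (i). How early $t_0$ must be depends on the state, as it has to, because $V$ is invertible.

The argument also covers the two sweeps simulated in Ref.~\cite{Li}, $\sigma_x+i\gamma\sigma_z$ with $\gamma=t$ or $\gamma=1-t^2$. A rotation turns this matrix into $(1-\gamma)J+(1+\gamma)J^\dag$ with $g_1=1$. In the time $\tau=\int(1-\gamma)dt$ we have $q=1-2/(1-\gamma)$, so $q-1$ decays as $|\tau|^{-1/2}$ or $|\tau|^{-2/3}$. Now $r_1'=q-r_1^2$ exactly, which gives $r_1\to1$ and, by variation of constants, $r_1-1\sim(q-1)/2$. For any fixed $y\neq0$, the quantity $|r_1y_1+y_2|$ is therefore eventually bounded below by a power of $|\tau|$, while $S\sim|\tau|$. Every state again converges.

We next steer the attractor.

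(ii) \emph{For any couplings, a sweep obeying Eq.~(\ref{S}) can be continued by finitely many steps with $f\in\{1,2\}$ so that the attractor ends exactly on $|1\rangle$. Setting $f=0$ then keeps it there.}

Let $\mathfrak g$ be the real Lie algebra generated by $J$ and $J^\dag$, and $G$ its connected matrix group. The algebra is traceless and closed under transposition, and only scalars commute with it. It is therefore semisimple, and a connected matrix group with semisimple Lie algebra is closed \cite{Knapp}.

Moreover, $\mathfrak g$ is spanned by matrices supported on a single diagonal. It is thus the sum of its antisymmetric and its upper triangular elements, and the latter fix the ray of $|1\rangle$. The orbit of this ray under the compact group $G\cap O(N)$ is then open and closed in its connected $G$-orbit, so the $G$-orbit is compact. It contains the rays of $V(t_*,t_0)|1\rangle$, and hence their limit, the ray of $x^{\rm A}(t_*)$.

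We finish with the recurrence argument of control theory \cite{JS}. Let $\Sigma$ be the semigroup generated by $e^{s(J-fJ^\dag)}$ with $s\geq0$ and $f\in\{1,2\}$. Since the two matrices $J-fJ^\dag$ generate $\mathfrak g$, $\Sigma$ contains a nonempty open subset $\mathcal O$ of $G$ \cite{JS}. Both matrices are similar to antisymmetric ones, so their flows return arbitrarily close to the identity. Negative times can thus be approximated by positive ones, and $\Sigma$ is dense in $G$. For each $h\in G$, the set $h\mathcal O^{-1}$ meets $\Sigma$, so $h\in\Sigma$. This proves (ii).

For the spin chain there is also an explicit continuous passage to the EP. Take $f=-t^4-2t$ for $t\leq0$ and $\xi=e^{t^3/3}$. Equation~(\ref{spin}) gives $x_k\propto\binom{N-1}{k-1}^{1/2}t^{2k-2}$. This solution is positive for $t<0$, so it is the attractor, and it reaches $|1\rangle$ just as $f$ reaches zero at $t=0$.

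\textit{Exactly solvable passage.} The crossing of the EP is governed by the linear sweep $f=t$, for which $z=\frac23t^{3/2}$ and $\eta=1/(3z)$. We show that, as $t\to+\infty$, the attractor has the form
\begin{equation}
\phi=\sum_jC_je^{-iu_jz}\,t^{-X_j/2}\,[v_j+O(1/z)],
\label{out}
\end{equation}
where each bracket has a full asymptotic series in $1/z$. We also determine the weights $W_j=|C_j|^2$, up to a common factor.

We use the Laplace method of Balser, Jurkat, and Lutz \cite{BJL}. Choose $\alpha\geq0$ so that none of the positive numbers $\nu_j=X_j/3+\alpha$ is an integer. Integration by parts shows that
\begin{equation}
\phi=z^{\alpha}\int_{u_1}^{\infty}e^{-i\lambda z}w(\lambda)\,d\lambda
\label{lap}
\end{equation}
solves Eq.~(\ref{phi}) if $(\lambda-H_0)w$ vanishes at $u_1$ and
\begin{equation}
(\lambda-H_0)\frac{dw}{d\lambda}=\Big(\frac K3+\alpha-1\Big)w .
\label{fuchs}
\end{equation}
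This system is Fuchsian, and its residue at $u_j$ has rank one and trace $\nu_j-1$. Near $u_j$, every solution is therefore a holomorphic function plus a multiple of $w_j=(\lambda-u_j)^{\nu_j-1}[v_j+O(\lambda-u_j)]$. We take $w=w_1$, and let $m_j$ be the multiple of $w_j$ found on continuing $w_1$ through the upper half plane.

For $\arg t=\pi$ we have $z=-i|z|$ and $x=|t|^{K/2}\phi$. By Watson's lemma, Eq.~(\ref{lap}) is then a constant times $e^{-u_1|z|}|t|^{-X_1/2}[v_1+o(1)]$, where $v_1$ is the positive Perron vector. With the constant removed, both solutions $\mathrm{Re}\,x\pm\mathrm{Im}\,x$ are positive at early times. By (i), Eq.~(\ref{lap}) is the attractor. The other members of the standard asymptotic basis on this axis carry the factors $e^{-u_j|z|}v_j$ with $j>1$, so no other solution has $x_1$ decaying this fast.

As $\arg t$ decreases to zero, the contour must turn counterclockwise by $3\pi/2$. It passes above $u_2,\dots,u_N$ and ends at $-i\infty$. It can then be deformed into a downward ray from $u_1$ and loops around downward cuts from the other $u_j$. Watson's lemma gives Eq.~(\ref{out}), with $W_1>0$ and
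\begin{equation}
\frac{W_j}{W_1}=\Big(\frac32\Big)^{2(\nu_j-\nu_1)}
\left|\frac{2\pi m_j}{\Gamma(\nu_1)\Gamma(1-\nu_j)}\right|^2,\quad j>1.
\label{W}
\end{equation}
The Frobenius solutions depend analytically on the couplings, so these ratios are real-analytic functions of the $g_k$.

The weights can be read from $x_1$ alone, in which mode $j$ has amplitude $|C_jv_{j,1}|\,t^{(1-X_j)/2}$. Since $x_1$ is real, $W_j=W_{N+1-j}$. For the spin chain, $x_1=\mathrm{Ai}(-t)^{N-1}$ and $v_{j,1}^2\propto\binom{N-1}{j-1}$, which recovers $W_j\propto\binom{N-1}{j-1}$. By analyticity, all weights are nonzero outside a set of couplings of measure zero.

For $N\leq5$ we can give the weights explicitly for all couplings. The case $N=2$ is $W_1=W_2$. Eliminating $x_2,\dots,x_N$ gives $L_Nx_1=0$, where $L_0=1$, $L_1=\partial_t$, and $L_{k+1}=\partial_tL_k+g_k^2tL_{k-1}$. Thus
\begin{align}
L_3&=\partial_t^3+u_1^2(t\partial_t+p),\notag\\
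L_4&=\partial_t^4+(u_1^2+u_2^2)t\partial_t^2+A_4\partial_t+u_1^2u_2^2t^2,\notag\\
L_5&=\partial_t^5+(u_1^2+u_2^2)t\partial_t^3+A_5\partial_t^2\notag\\
&\quad+u_1^2u_2^2(t^2\partial_t+pt),
\end{align}
with $A_4=2g_1^2+g_2^2$ and $A_5=3g_1^2+2g_2^2+g_3^2$. Here $p=g_1^2/(g_1^2+g_2^2)$ for $N=3$, and $p=g_1^2(2g_3^2+g_4^2)/(u_1u_2)^2$ for $N=5$. In both cases the zero mode has center of mass $1+2p$. For $N=4$ we set $p=2$.

Write
\begin{equation}
x_1=\frac1{2\pi i}\int e^{\kappa t}Y(\kappa)\,d\kappa,
\label{x1}
\end{equation}
on a contour from $\infty e^{-i\pi/3}$ to $\infty e^{i\pi/3}$ passing to the right of the origin. For $N=3$ the equation is solved by $Y=\kappa^{p-1}e^{\kappa^3/3u_1^2}$. For $N=4$ and $5$ it becomes
\begin{multline}
\kappa Y''+[2-p-(u_1^{-2}+u_2^{-2})\kappa^3]Y'\\
+[\kappa^5/(u_1u_2)^2+\mu\kappa^2]Y=0,
\end{multline}
with a real constant $\mu$. Put $\Delta=(u_2^{-2}-u_1^{-2})/3$ and $\zeta=\Delta\kappa^3$. Removing the factor $e^{\kappa^3/3u_1^2}$ leaves Kummer's equation in $\zeta$, with $b=(4-p)/3$ and some real $a$. We choose
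\begin{equation}
Y=e^{\kappa^3/3u_1^2}\,U(a,b,\zeta),
\end{equation}
where Tricomi's function satisfies $U\sim\zeta^{-a}$ for $|\arg\zeta|<3\pi/2$ \cite{DLMF}.

As $t\to-\infty$, the saddle $\kappa=u_1|t|^{1/2}$ makes $x_1$ decay as $e^{-u_1|z|}$ in all three cases, so Eq.~(\ref{x1}) is the attractor. For $N=4,5$ the prefactor is $|t|^{-3a/2-1/4}$, which must equal $|t|^{(1-X_1)/2}$. The identity $\sum_jX_j=\mathrm{tr}K$ reads $X_1+X_2+p=7$. Hence
\begin{equation}
a=a_1,\quad b-a=a_2,\quad a_j\equiv X_j/3-1/2.
\end{equation}

For $t\to+\infty$ we pull the contour to the origin, where $Y$ is integrable. On its upper half we use
\begin{multline}
U(a_1,b,\zeta)=e^{-2\pi ia_1}U(a_1,b,e^{-2\pi i}\zeta)\\
+\frac{2\pi i\,e^{-i\pi a_1}}{\Gamma(a_1)\Gamma(1-a_2)}\,e^{\zeta}\,U(a_2,b,e^{-i\pi}\zeta),
\end{multline}
which follows from Eqs.~13.2.12 and 13.2.41 of Ref.~\cite{DLMF}. The lower half contributes the complex conjugate.

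The two terms have the exponents $\kappa t+\kappa^3/3u_j^2$, $j=1,2$. For $\kappa=\kappa_r+i\kappa_i$, their real parts are $\kappa_r[t+(\kappa_r^2/3-\kappa_i^2)/u_j^2]$. Each path can therefore start along $\arg\kappa=2\pi/3$, cross the saddle $iu_j\sqrt t$, and stay in $\pi/3\leq\arg\kappa\leq2\pi/3$, with negative real part except at the origin and the saddle. In this sector both functions $U$ have their power-law asymptotics.

In modulus, each saddle contributes $(u_j/4\pi)^{1/2}t^{-1/4}$ times the nonexponential factor of its term. Near the origin the terms recombine, and the two halves form a Hankel loop. Only the nonanalytic part of $Y$ contributes there, and $\kappa^{p-1}$ gives $t^{-p}/\Gamma(1-p)$. This part is absent for $N=4$. For $N=5$ it begins with $\Gamma(b-1)\zeta^{1-b}/\Gamma(a_1)$.

For $N=3$ the same contour applies to the single term. With $v_{1,1}^2=p/2$ and $v_{2,1}^2=1-p$, we obtain
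\begin{equation}
\frac{W_2}{W_1}=\frac{2\pi p\,u_1^{1-2p}}{\Gamma(1-p)\Gamma(2-p)}.
\label{W3}
\end{equation}
For $N=4$ and $5$,
\begin{align}
W_1&=\frac{u_1(\Delta u_1^3)^{-2a_1}}{4\pi v_{1,1}^2},\notag\\
W_2&=\frac{\pi u_2(\Delta u_2^3)^{-2a_2}}{[\Gamma(a_1)\Gamma(1-a_2)v_{2,1}]^2},
\label{W45}
\end{align}
and the zero mode of $N=5$ has
\begin{equation}
W_3=\left[\frac{\Gamma\big(\frac{1-p}{3}\big)\,\Delta^{(p-1)/3}}{\Gamma(1-p)\Gamma(a_1)v_{3,1}}\right]^2 .
\label{W5}
\end{equation}
At $p=1$, continuity replaces the ratio of the two singular Gamma functions by $3$.

A mode with $u_j\neq0$ has half its weight on each sublattice, so $0<a_j<1$ for $N=4,5$. Also $0<p<1$ for $N=3$ and $0<p<2$ for $N=5$. Hence no weight vanishes for any chain with $N\leq5$.

\textit{Adiabatic process.} Let $f=F(\epsilon t)$, where $F\leq0$ at negative times and Eq.~(\ref{S}) holds. Suppose that $F$ is twice continuously differentiable on a neighborhood of $[0,s_1]$ and positive on $(0,s_1]$, with $F(0)=0$ and $F'(0)=F(s_1)=1$. The passage ends at $t=s_1/\epsilon$ on the Hermitian matrix $H_0$, so the normalized final populations $P_j$ of the attractor are unambiguous. Let $\mathcal M$ be the set of modes with the smallest center of mass, $X_*=\min_jX_j$.

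(iii) \emph{If the weights in $\mathcal M$ do not all vanish, then for every such $F$}
\begin{equation}
\lim_{\epsilon\to0}P_j=
\begin{cases}
W_j\big/\sum_{i\in\mathcal M}W_i, & j\in\mathcal M,\\
0, & j\notin\mathcal M.
\end{cases}
\label{law}
\end{equation}
\emph{The hypothesis holds for all couplings if $N\leq5$, and for almost all couplings at any $N$. For almost all couplings $\mathcal M$ is a single pair.}

To prove this, set $\tau=\epsilon^{1/3}t$ and $\psi=\epsilon^{K/3}\tilde\psi$. Equation~(\ref{H}) keeps its form, with the control $\tilde f=\epsilon^{-2/3}F(\epsilon^{2/3}\tau)$, while $\phi$ and $z$ are unchanged. As $\epsilon\to0$, $\tilde f\to\tau$ uniformly on bounded intervals, so the propagators converge there. The attractor is positive at every negative $\tau$. By the cone estimate in (i), its normalized value at $\tau=0$ converges to that of the linear sweep. It then converges at any fixed $\tau=R>0$ as well.

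On $R\leq\tau\leq s_1\epsilon^{-2/3}$, the ratio $\tilde f/\tau$ lies between two positive constants, $\tilde f_\tau=O(1)$, and $\tilde f_{\tau\tau}=O(1/\tau)$. With $z$ measured from the EP, it follows that $\eta=O(1/z)$ and $d\eta/dz=O(1/z^2)$, uniformly in $\epsilon$.

Let $X=\sum_jX_j|v_j\rangle\langle v_j|$. Since $H_0$ has a simple spectrum, there is a matrix $Q$ with $-i[H_0,Q]=K-X$. For large $R$, the substitution $\phi=\tilde f^{-X_*/2}(1+\eta Q)\chi$ turns Eq.~(\ref{phi}) into
\begin{equation}
\frac{d\chi}{dz}=\big[-iH_0-\eta(X-X_*)+O(z^{-2})\big]\chi .
\end{equation}
Without the remainder, evolution from $\tau'$ to $\tau\geq\tau'$ multiplies the modulus of mode $j$ by $[\tilde f(\tau')/\tilde f(\tau)]^{(X_j-X_*)/2}$, which is uniformly bounded. By Gronwall's inequality, the remainder changes the propagator by $O(R^{-3/2})$.

At the end of the passage $\tilde f=\epsilon^{-2/3}$. Let $\epsilon\to0$ and then $R\to\infty$. The modes outside $\mathcal M$ disappear, and by Eq.~(\ref{out}) the moduli of the others tend to $\sqrt{W_j}$. This is Eq.~(\ref{law}).

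Finally, let $g_2,g_4,\dots$ tend to zero with $g_1,g_3,\dots$ distinct. The chain splits into dimers, with one isolated site if $N$ is odd, and different pairs have different centers. The analytic functions $X_i-X_j$ for different pairs are therefore nonzero almost everywhere. This completes the proof of (iii).

The selection comes from geometric amplification \cite{Ozawa}: the factor $f^{-X_j/2}$ is singular at the EP and is cut off only at $f\sim\epsilon^{2/3}$. By reordering the dimers and the isolated site, any prescribed pair can be made the winner on an open set of couplings. This includes the zero mode, although its eigenvalue vanishes throughout the sweep.

All modes can survive only if their centers coincide. This happens for mirror-symmetric chains, $g_k=g_{N-k}$, where $X_j=(N+1)/2$ and Eq.~(\ref{law}) always applies because $W_1>0$.

(iv) \emph{The limiting populations are binomial for every mirror-symmetric chain of length $N$ if and only if $N\leq5$.}

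The corner element of the resolvent of $H_0$ gives $v_{j,1}v_{j,N}=\prod_kg_k/\prod_{i\neq j}(u_j-u_i)$. Under mirror symmetry, $v_{j,1}^{-2}$ is therefore proportional to $\prod_{i\neq j}|u_j-u_i|$.

For $N=3$ we have $p=1/2$, and Eq.~(\ref{W3}) gives $W_2=2W_1$. For $N=4$ we have $a_j=1/3$ and $v_{j,1}^{-2}\propto u_j$, so
\begin{equation}
\frac{W_2}{W_1}=\left[\frac{2\pi}{\Gamma(1/3)\Gamma(2/3)}\right]^2=3 .
\end{equation}
For $N=5$ we have $a_j=1/2$ and $p=1$. The products are $2u_j^2(u_1^2-u_2^2)$ for $j=1,2$, and $u_1^2u_2^2$ for $j=3$. Equations (\ref{W45}) and (\ref{W5}) then give $W_1:W_2:W_3=1:4:6$. In both cases the free level ratio $u_1/u_2$ drops out.

For $N\geq6$, let the central bond tend to zero, or the two central bonds if $N$ is odd. Then $u_1-u_2\to0$ while $u_2-u_3$ has a positive limit. The modes $v_1$ and $v_2$ tend to the even and odd combinations of the top modes of the two halves, and $\langle v_1|K|v_2\rangle/3$ tends to a real number $\vartheta\neq0$. All $\nu_j$ have a common fixed value $\nu$.

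Put $\lambda=u_1-(u_1-u_2)s$ in Eq.~(\ref{fuchs}). Every singular point other than $s=0$ and $s=1$ moves to infinity, with a bounded residue. The Frobenius solutions at $0$ and $1$, and with them $|m_2|$, converge to those of the limiting system. In that system the components orthogonal to $v_1$ and $v_2$ are constant, so they vanish for the solution with the noninteger exponent $\nu-1$. The remaining components $h_1,h_2$ obey
\begin{align}
s\,dh_1/ds&=(\nu-1)h_1+\vartheta h_2,\notag\\
(s-1)\,dh_2/ds&=\vartheta h_1+(\nu-1)h_2 ,
\end{align}
and the required solution is
\begin{align}
h_1&=s^{\nu-1}\,{}_2F_1(\vartheta,-\vartheta;\nu;s),\notag\\
h_2&=-\frac{\vartheta}{\nu}s^{\nu}\,{}_2F_1(1+\vartheta,1-\vartheta;\nu+1;s).
\end{align}
By Gauss's connection formula \cite{DLMF}, the coefficient of $(1-s)^{\nu-1}$ in $h_2$ has modulus $|\Gamma(\nu)\Gamma(1-\nu)\sin\pi\vartheta|/\pi$. Equation~(\ref{W}) now gives
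\begin{equation}
W_2/W_1\to4\sin^2\pi\vartheta\leq4 .
\label{four}
\end{equation}
The binomial law requires $W_2/W_1=N-1\geq5$, so it fails when the central bonds are weak enough. This proves (iv). As a check, $|\vartheta|=1/3$ for $N=4$ and $|\vartheta|=1/2$ for $N=5$, and Eq.~(\ref{four}) returns the values $3$ and $4$ found above.

\textit{Experimental realization.} Only the ratio of the two hopping directions has to be varied, through zero. The EP at $f=0$ needs no tuning of the $g_k$. A uniform loss leaves normalized states unchanged, so a passive lattice suffices, at the cost of signal. The proof of (iii) used only positivity before the EP. Equation~(\ref{law}) therefore also holds for a finite sweep that starts at a fixed $\epsilon t<0$ from any single site.

The smallest test is a trimer with $f=\epsilon t$. Evaluating Eq.~(\ref{out}) at $\tau=\epsilon^{-2/3}$ gives
\begin{equation}
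\frac{P_2}{P_1}\sim\frac{2\pi p}{\Gamma(1-p)\Gamma(2-p)}\Big(\frac{\epsilon}{u_1}\Big)^{2p-1}.
\end{equation}
The populations tend to $(0,1,0)$ for $g_1<g_2$ and to $(\frac12,0,\frac12)$ for $g_1>g_2$. The binomial values $(\frac14,\frac12,\frac14)$ occur only at $g_1=g_2$. Our analysis does not cover noise or on-site detunings, which can make the sweep miss the EP.

\textit{Summary.} We have proved that a nonreciprocal chain of any length, swept from deep in its broken phase, has one attractor for all pure and mixed states, and that a single control can place it on the coalescing state. A slow passage through the EP generically selects the pair of modes with the smallest center of mass. The weights of the linear passage are given in closed form for all chains of up to five sites. Five is also the largest length at which mirror symmetry enforces the binomial law.

\end{document}
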